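\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{enumroman}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\title[Nodal solutions for the fractional $p$-Laplacian]{Nodal solutions for the fractional $p$-Laplacian:\\ a sharp existence condition and the optimal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the fractional $p$-Laplacian, $p>1$, in an arbitrary bounded open set. We obtain a smallest positive solution, a biggest negative solution, and a nodal solution between them, under a condition on the pointwise (possibly infinite) slopes of the reaction at zero. For reactions of Brezis--Oswald type this condition is also necessary. When $N>ps$, we then show that the number three is optimal: in every bounded open set there are reactions with arbitrarily large slopes at zero and exactly three nontrivial solutions.
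\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
A coercive elliptic problem whose reaction has slope above the second eigenvalue at the origin is expected to have a positive, a negative, and a {\em nodal} (sign-changing) solution. Following Dancer and Du \cite{DD}, one looks for the last of these between the smallest positive and the biggest negative solution (see \cite{CP} for the $p$-Laplacian). Two questions arise: which condition at the origin is really needed, and whether a steeper reaction forces further solutions.
\vskip2pt
\noindent
We address both questions for the problem
\beq\label{p}
\begin{cases}
(-\Delta)_p^s\,u=f(x,u) & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$.}
\end{cases}
\eeq
Here $\Omega\subset\R^N$ ($N\ge1$) is any nonempty bounded open set, $p>1$, $s\in(0,1)$, $f$ is a Carath\'eodory function of subcritical growth, and formally
\[(-\Delta)_p^s\,u(x)=2\,{\rm P.V.}\int_{\R^N}\frac{J(u(x)-u(y))}{|x-y|^{N+ps}}\,dy,\qquad J(t)=|t|^{p-2}t.\]
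We write $\lambda_1<\lambda_2$ for the first two Dirichlet eigenvalues of this operator (see \cite{BP}), and $F(x,t)=\int_0^tf(x,\tau)\,d\tau$.
\vskip2pt
\noindent
Our starting point is the work of Frassu and Iannizzotto \cite[Theorems 4.1, 5.1]{FI}. For $p\ge2$, $N>\max\{1,ps\}$, and a $C^{1,1}$ domain, they found the three solutions described above assuming that, uniformly in $x$,
\beq\label{coer}
\limsup_{|t|\to\infty}\frac{F(x,t)}{|t|^p}<\frac{\lambda_1}{p},
\eeq
\beq\label{old}
\lambda_2<\liminf_{t\to0}\frac{f(x,t)}{J(t)}\le\limsup_{t\to0}\frac{f(x,t)}{J(t)}<\infty
\eeq
(with $\lambda_1$ in place of $\lambda_2$ for the constant sign solutions). In \cite[Remark 4.2]{FI} they asked whether extremal solutions exist without the upper bound. Reactions with a concave power behavior at zero were later treated in smooth domains in \cite{IL,FI2}; in \cite{FI2} the nodal solution requires a reverse Ambrosetti--Rabinowitz condition. For positive solutions, the solvability criterion of Brezis and Oswald \cite{BO} has a fractional counterpart in \cite{IM}. For the Laplacian, the sharpness of the threshold $\lambda_2$ is discussed in \cite{BMPTW}.
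\vskip2pt
\noindent
Our first result (Theorem \ref{nod}) holds for all $p$, $s$, $N$, $\Omega$ as in \eqref{p}. It involves the pointwise slopes
\beq\label{slopes}
a_\pm(x)=\liminf_{t\to0^\pm}\frac{f(x,t)}{J(t)},
\eeq
which may differ from each other, change sign, or equal $+\infty$. Under the mild hypotheses ${\bf H}_0$ of Section \ref{sec2}, we replace \eqref{old} by the existence of one function $\phi\in W^{s,p}_0(\Omega)$ such that
\beq\label{N}
\langle(-\Delta)_p^s\,\phi,\phi^+\rangle<\int_\Omega a_+(\phi^+)^p\,dx,\qquad
\langle(-\Delta)_p^s\,\phi,-\phi^-\rangle<\int_\Omega a_-(\phi^-)^p\,dx.
\eeq
We also replace \eqref{coer} by the existence of a positive supersolution and a negative subsolution. The latter assumption is always necessary, and \eqref{N} is necessary whenever $f(x,t)/J(t)$ is strictly decreasing in $|t|$. Boundary regularity, Hopf's lemma, and the equivalence of Sobolev and H\"older minimizers \cite{IMS2}, on which \cite{FI} rests, are not available here. We use instead the nonlocal interaction between the positive and negative parts of a function.
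\vskip2pt
\noindent
Our second result concerns the number of solutions. For odd reactions, this number grows with the slope at zero, by Clark's theorem \cite{C}. Without symmetry, a fourth nontrivial solution is known for the Laplacian when the reaction is differentiable and nonresonant at zero (see \cite{H} and also \cite{BW,FP}), while Dancer's examples \cite{D} show that the multiplicity of the odd case may be lost. We prove in Theorem \ref{three} that, if $N>ps$, then for {\em every} $p>1$, {\em every} $\Omega$, and {\em every} $\lambda>0$ there is a reaction with $a_\pm\ge\lambda$ for which \eqref{p} has {\em exactly three} nontrivial solutions. Moreover, $f(x,t)/J(t)$ is strictly decreasing in $|t|$. For $p\ge2$ this reaction satisfies \eqref{coer} and \eqref{old}, so the number of solutions in \cite{FI} is optimal throughout the range considered there.
\vskip2pt
\noindent
The construction needs neither linearization nor information on the higher spectrum. A weight concentrated near a point, and acting only on $u^+$ or only on $u^-$, prescribes the sign of solutions at that point. This is a localized form of the nonexistence phenomenon of Ambrosetti and Prodi \cite{AP}. Finitely many incompatible prescriptions allow us to raise the slopes without creating solutions. Uniqueness of the nodal solution then comes from a Picone inequality with remainder.
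\vskip2pt
\noindent
Section \ref{sec2} contains the comparison and compactness tools. Sections \ref{sec3} and \ref{sec4} deal with extremal and nodal solutions, respectively. In Section \ref{sec5} we study concentrated weights, and in Section \ref{sec6} we build the problems with exactly three nontrivial solutions.
\vskip4pt
\noindent
{\bf Notation:} We set $t^\pm=\max\{\pm t,0\}$ and $\infty\cdot0=0$. The measure of a set $E$ is $|E|$, and $\|\cdot\|_r$ is the $L^r$-norm. Balls $B_r$ are centered at the origin. Functions on $\Omega$ are extended by zero, and inequalities between measurable functions hold a.e. In double integrals we often write $u_x$ for $u(x)$. The letters $c,C$ stand for positive constants which may vary from line to line.

\section{Preliminaries}\label{sec2}

\noindent
Set $d\mu=|x-y|^{-N-ps}\,dx\,dy$ and
\[\|u\|^p=\iint_{\R^N\times\R^N}|u_x-u_y|^p\,d\mu,\qquad\langle Au,v\rangle=\iint_{\R^N\times\R^N}J(u_x-u_y)(v_x-v_y)\,d\mu,\]
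so that $A=(-\Delta)_p^s$. Let $X=W^{s,p}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ under $\|\cdot\|$, and $X_+$ its cone of nonnegative functions. For smooth domains this is the space used in \cite{FI}. It embeds compactly in $L^q(\Omega)$ for $q<p_s^*$, where $p_s^*=Np/(N-ps)$ if $N>ps$ and $p_s^*=\infty$ otherwise.
\vskip2pt
\noindent
We shall use some standard facts. The map $A:X\to X^*$ is a homeomorphism of type $(S)_+$. If $u,v\in X$ and $\Gamma$ is Lipschitz with $\Gamma(0,0)=0$, then $\Gamma(u,v)\in X$. The maps $u\mapsto u^\pm$ are continuous in $X$, and
\beq\label{pm}
\|u^\pm\|^p\le\langle Au,\pm u^\pm\rangle.
\eeq
By {\em comparison} we mean the following consequence of the strict monotonicity of $J$: if $u,v\in X$, $\tau\ge0$, and $\langle Au-Av,(u-v-\tau)^+\rangle\le0$, then $u\le v+\tau$.
\vskip2pt
\noindent
Our basic hypotheses are:
\begin{itemize}[leftmargin=1cm]
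\item[${\bf H}_0$] $f:\Omega\times\R\to\R$ is a Carath\'eodory function, and there are $c_0>0$, $q\in(p,p_s^*)$ such that
\begin{enumroman}
\item $|f(x,t)|\le c_0(1+|t|^{q-1})$ for a.e.\ $x\in\Omega$ and all $t\in\R$;
\item $f(x,t)t\ge-c_0|t|^p$ for a.e.\ $x\in\Omega$ and all $|t|\le1$;
\item $f(x,t)\to0$ as $t\to0$, uniformly for a.e.\ $x\in\Omega$.
\end{enumroman}
\end{itemize}
Then \eqref{slopes} defines measurable functions $a_\pm:\Omega\to[-c_0,\infty]$. We call $u\in X$ a solution (supersolution, subsolution) of \eqref{p} if $Au=f(\cdot,u)$ (respectively $\ge$, $\le$) weakly in $\Omega$. A solution {\em for} a reaction $g$ is a solution of \eqref{p} with $g$ in place of $f$, that is, a critical point of the {\em energy}
\[u\mapsto\frac{\|u\|^p}{p}-\int_\Omega\int_0^{u(x)}g(x,t)\,dt\,dx.\]
If $\sup_t|g(\cdot,t)|\in L^{q'}(\Omega)$, the energy is coercive, attains its minimum, and satisfies the Palais--Smale condition.
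\vskip2pt
\noindent
We begin with a strong comparison principle in the a.e.\ sense (see \cite{IMP,YZ} for related results).

\begin{lemma}\label{scp}
Let $u,v\in X$, $u\ge v$, $u\ne v$. Assume $Au-Av\ge g$, where $g\in L^1(\Omega)$ and $g\ge0$ in $\{u=v\}$. Then $u>v$ a.e.\ in $\Omega$.
\end{lemma}
\begin{proof}
Set $z=u-v$, $T=(1-z/\eps)^+$, and $W=J(u_x-u_y)-J(v_x-v_y)$, which has the sign of $z_x-z_y$. For $0\le\varphi\in C_c^\infty(\Omega)$, testing with $\varphi T$ and using symmetry we get
\[\int_\Omega g\varphi T\,dx\le2\iint_{\{z_x<z_y\}}W\big[\varphi_x(T_x-T_y)+T_y(\varphi_x-\varphi_y)\big]\,d\mu.\]
Let $\eps\to0$. The left-hand side has a nonnegative limit. On the right $z_y>0$, so the second summand contributes $o(1)$ by dominated convergence. The first summand gives a nonpositive integrand, and Fatou's lemma yields
\[\iint_{\{z_x=0<z_y\}}|W|\varphi_x\,d\mu\le0.\]
Since $|\{z>0\}|>0$ and $\varphi$ is arbitrary, $\{z=0\}\cap\Omega$ is a null set.
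\end{proof}

\noindent
In particular, under ${\bf H}_0$ any supersolution in $X_+\setminus\{0\}$ is positive a.e.\ in $\Omega$. Next we recall the discrete Picone inequality (see \cite{BF}):
\beq\label{pic}
J(U_x-U_y)\Big(\frac{\varphi_x^p}{U_x^{p-1}}-\frac{\varphi_y^p}{U_y^{p-1}}\Big)\le|\varphi_x-\varphi_y|^p\qquad(U_x,U_y>0,\ \varphi_x,\varphi_y\ge0).
\eeq
We need a one-sided version with a remainder. Given $U,V:\R^N\to(0,\infty)$, set
\[\rho=(U^p-V^p)^+,\qquad S=(1-V/U)^+,\]
so that $U^pS\le\rho\le pU^pS$, and
\[\mathcal P(x,y)=J(U_x-U_y)\Big(\frac{\rho_x}{U_x^{p-1}}-\frac{\rho_y}{U_y^{p-1}}\Big)-J(V_x-V_y)\Big(\frac{\rho_x}{V_x^{p-1}}-\frac{\rho_y}{V_y^{p-1}}\Big).\]

\begin{lemma}\label{rem}
We have $\mathcal P\ge0$. If $\xi=U_y/U_x$ and $\eta=V_y/V_x$ lie in $[1/\Lambda,\Lambda]$, then for some $c=c(p,\Lambda)>0$
\[\mathcal P(x,y)\ge c\,U_x^p\,|1-\xi|^{(p-2)^+}(S_x-S_y)^2.\]
\end{lemma}
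\begin{proof}
It suffices to prove the second assertion. We have
\[\mathcal P=[J(1-\xi)-J(1-\eta)]\rho_x+[J(1-1/\xi)-J(1-1/\eta)]\rho_y.\]
Since $S$ is a $1$-Lipschitz function of $\log(U/V)$, we also have $|S_x-S_y|\le|\log(\xi/\eta)|\le\Lambda|\xi-\eta|$.
\vskip2pt
\noindent
Let $\rho_x,\rho_y>0$. The function $H(t)=|1-t^{1/p}|^p$ has derivative $J(1-t^{-1/p})$. So it is convex, with $H''(t)\ge c|1-t|^{(p-2)^+}$ a.e.\ in $[\Lambda^{-p},\Lambda^p]$. Taylor's formula with integral remainder gives
\[\Theta(\xi,\eta):=H(\xi^p)-H(\eta^p)-H'(\eta^p)(\xi^p-\eta^p)\ge c|1-\xi|^{(p-2)^+}(\xi-\eta)^2.\]
From $H(\xi^p)-\xi^pH'(\xi^p)=J(1-\xi)$ we obtain $\mathcal P=U_x^p\,\Theta(\xi,\eta)+V_x^p\,\Theta(\eta,\xi)$, and the estimate follows.
\vskip2pt
\noindent
If $\rho_x>0=\rho_y$, then $\xi<\eta$, $S_y=0$, and $\mathcal P\ge c|1-\xi|^{(p-2)^+}(\eta-\xi)U_x^pS_x$, which again suffices. The case $\rho_y>0=\rho_x$ is symmetric, and the case $\rho_x=\rho_y=0$ is trivial.
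\end{proof}

\noindent
A first consequence is a comparison result in the style of D\'iaz and Sa\'a \cite{DS} (see also \cite{IL}).

\begin{lemma}\label{ds}
Let $u,v\in X$ be positive a.e.\ in $\Omega$, with $u$ bounded, $Au=h_1u^{p-1}$, and $Av\ge h_2v^{p-1}\in L^1(\Omega)$. If $h_1\in L^\infty(\Omega)$ and $h_1<h_2$ in $\{u>v\}$, then $u\le v$.
\end{lemma}
\begin{proof}
Take $U=u+\sigma$, $V=v+\sigma$ with $\sigma\in(0,1)$, and test the two relations with $\rho/U^{p-1},\rho/V^{p-1}\in X_+\cap L^\infty(\Omega)$. By Lemma \ref{rem},
\[0\le\int_\Omega\big[h_1(u/U)^{p-1}-h_2(v/V)^{p-1}\big]\rho\,dx.\]
The integrand is bounded above uniformly in $\sigma$. As $\sigma\to0$, Fatou's lemma gives $\int_\Omega(h_1-h_2)(u^p-v^p)^+\,dx\ge0$, so $u\le v$.
\end{proof}

\noindent
The remaining lemmas are used only in Sections \ref{sec5} and \ref{sec6}. The first collects known results.

\begin{lemma}\label{reg}
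Let $N>ps$.
\begin{enumroman}
\item {\rm\cite[Theorem 3.1]{BP}} If $u\in X$ and $Au\in L^r(\Omega)$ with $r>N/(ps)$, then $\|u\|_\infty\le C\|Au\|_r^{1/(p-1)}$.
\item {\rm\cite[Section 3]{BP}, \cite[Section 5]{IMS}} Let $B'\Subset B\Subset\Omega$ be balls, $u\in X\cap L^\infty(\Omega)$, and $|Au|\le K$ in $B$. Then
\[\|u\|_{C^\gamma(\overline{B'})}\le C\big(K^{1/(p-1)}+\min\{\|u\|_p,\|u\|_\infty\}\big),\]
where $\gamma\in(0,1)$ and $C$ depend only on $N,p,s,B,B'$.
\item {\rm\cite{DQ}} Let $u\in W^{s,p}_{\rm loc}(\R^N)\cap L^\infty(\R^N)$ be nonnegative and not a.e.\ zero. If $u$ is continuous and $Au\ge0$ in an open set, then $u>0$ at every point of that set.
\end{enumroman}
\end{lemma}

\begin{lemma}\label{cpt}
Let $N>ps$.
\begin{enumroman}
\item Let $u_n\in X$, $\|Au_n\|_\infty\le C$. Then $(u_n)$ is bounded in $L^\infty(\Omega)$, and a subsequence converges to some $u$ in $X$ and locally uniformly in $\Omega$. If also $|Au_n|\le C|u_n|^{p-1}$ and $\inf_n\|u_n\|_\infty>0$, then $u\ne0$, and $u$ is nodal provided all $u_n$ are.
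\item Let $U_n\in W^{s,p}(\R^N)$ have compact support, $|U_n|\le1$, and $|AU_n|\le C$ in $B_{R_n}$, with $R_n\to\infty$. Then a subsequence converges locally uniformly to some $U\in W^{s,p}_{\rm loc}(\R^N)$, and $AU_n\to AU$ in the sense of distributions.
\end{enumroman}
\end{lemma}
\begin{proof}
(i) Convergence follows from Lemma \ref{reg} and the compactness of $L^\infty(\Omega)\hookrightarrow X^*$. Under the additional assumptions, $u=0$ would give $\|Au_n\|_r\to0$ for all finite $r$, against Lemma \ref{reg} (i). If, say, $u\ge0$, then $u>0$ a.e.\ by Lemma \ref{scp}, since $|Au|\le C|u|^{p-1}$. Hence $|\{u_n<0\}|\to0$. By \eqref{pm} and Sobolev's inequality,
\[\|u_n^-\|^p\le C\|u_n^-\|_p^p\le C|\{u_n<0\}|^{ps/N}\|u_n^-\|^p,\]
so $u_n\ge0$ for large $n$.
\vskip2pt
\noindent
(ii) Lemma \ref{reg} (ii) gives locally uniform convergence. Testing with $\xi^pU_n$, where $\xi$ is a cut-off function, and using Young's inequality, we bound $(U_n)$ in $W^{s,p}(B_R)$ for every $R$. So $J(U_n(x)-U_n(y))$ converges weakly to $J(U_x-U_y)$ in $L^{p'}(B_R\times B_R,d\mu)$. For $\varphi\in C_c^\infty(B_R)$, the remaining part of $\langle AU_n,\varphi\rangle$ passes to the limit by dominated convergence.
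\end{proof}

\section{Extremal constant sign solutions}\label{sec3}

\noindent
In this section we construct the order interval in which a nodal solution will be found. We assume:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_1$] $f$ satisfies ${\bf H}_0$, and
\begin{enumroman}
\item \eqref{p} has a supersolution $\overline u\in X_+\setminus\{0\}$ and a subsolution $\underline u\in-X_+\setminus\{0\}$;
\item there are $\varphi_\pm\in X_+$ such that $\|\varphi_\pm\|^p<\int_\Omega a_\pm\varphi_\pm^p\,dx$.
\end{enumroman}
\end{itemize}

\begin{theorem}\label{ext}
Under ${\bf H}_1$, problem \eqref{p} has a smallest positive solution $u_+$ and a biggest negative solution $u_-$.
\end{theorem}
\begin{proof}
By symmetry it is enough to find $u_+$. Truncating, we may assume that $\varphi_+$ is bounded and that $\|\varphi_+\|^p<\int_\Omega\min\{a_+,k\}\varphi_+^p\,dx$ for some $k>0$. For $t\in(0,1]$ set
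\[h(x,t)=\min\Big\{k,\inf_{0<\tau\le t}\frac{f(x,\tau)}{\tau^{p-1}}\Big\}-kt.\]
This is a bounded Carath\'eodory function, strictly decreasing in $t$, with $h(\cdot,1)\le0$ and $h(\cdot,0^+)=\min\{a_+,k\}$. Let $g(x,t)=h(x,t)t^{p-1}$, extended by $0$ for $t\le0$ and by $g(x,1)$ for $t\ge1$. The energy of $g$ is negative at $\eps\varphi_+$ for small $\eps>0$, so it has a minimizer $e\ne0$. Testing with $e^-$ and $(e-1)^+$ we get $0\le e\le1$. Thus $e$ is a subsolution of \eqref{p}, positive a.e.\ by Lemma \ref{scp}.
\vskip2pt
\noindent
Let $v\in X_+\setminus\{0\}$ be a supersolution. In $\{e>v\}$ we have $f(\cdot,v)/v^{p-1}\ge h(\cdot,v)>h(\cdot,e)$, so $e\le v$ by Lemma \ref{ds}.
\vskip2pt
\noindent
Given two such supersolutions $v_1,v_2$, we claim that some solution lies between $e$ and $v_0=\min\{v_1,v_2\}$. We use a classical truncation (see \cite{CLM}). Set
\[f_i(x,t)=f\big(x,\max\{e(x),\min\{t,v_i(x)\}\}\big)\quad(i=0,1,2),\qquad\hat f=f_0-|f_1-f_0|-|f_2-f_0|,\]
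and let $u$ minimize the energy of $\hat f$. We have $\hat f(\cdot,t)=f(\cdot,e)$ where $t\le e$, and $\hat f(\cdot,t)\le f(\cdot,v_i)$ where $t\ge v_i$ ($i=1,2$). By comparison $e\le u\le v_0$. In this range $\hat f=f$, which proves the claim.
\vskip2pt
\noindent
The solutions between $e$ and $\overline u$ therefore form a nonempty set, which is compact in $X$ by ${\bf H}_0$ (i) and the $(S)_+$-property. Let $u_+$ minimize $\int_\Omega u\,dx$ on this set. For any positive solution $v$, there is a solution between $e$ and $\min\{u_+,v\}$. It must equal $u_+$, so $u_+\le v$.
\end{proof}

\begin{remark}\label{suff}
Under ${\bf H}_0$ and ${\bf H}_1$ (ii), condition \eqref{coer} implies ${\bf H}_1$ (i). Indeed, the energy of $f(x,t^+)$ is then coercive and weakly lower semicontinuous. Taking $\varphi_+$ bounded, Fatou's lemma shows that it is negative at $\eps\varphi_+$ for small $\eps$. So any minimizer is a positive solution, and a negative one is found likewise. Moreover, ${\bf H}_1$ (ii) holds if $a_\pm>\lambda_1$ a.e. Note that so far ${\bf H}_0$ (iii) has been used only through $f(\cdot,0)=0$, which already follows from ${\bf H}_0$ (ii). Hence the question in \cite[Remark 4.2]{FI} has an affirmative answer.
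\end{remark}

\section{Nodal solutions}\label{sec4}

\noindent
In this section we prove our existence result, under the following hypotheses:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_2$] $f$ satisfies ${\bf H}_0$ and ${\bf H}_1$ (i), and \eqref{N} holds for some $\phi\in X$.
\end{itemize}
We say that $f$ is {\em of Brezis--Oswald type} if, for a.e.\ $x\in\Omega$, the quotient $f(x,t)/J(t)$ is a strictly decreasing function of $|t|$ on each open half-line.

\begin{theorem}\label{nod}
Under ${\bf H}_2$, problem \eqref{p} has a smallest positive solution $u_+$, a biggest negative solution $u_-$, and a nodal solution $\tilde u$ of negative energy with $u_-\le\tilde u\le u_+$.
\vskip2pt
\noindent
Conversely, let $f$ satisfy ${\bf H}_0$ and be of Brezis--Oswald type. If \eqref{p} has a positive, a negative, and a nodal solution, then ${\bf H}_2$ holds.
\end{theorem}
\begin{proof}
For the converse, ${\bf H}_1$ (i) is clear, and \eqref{N} follows by testing the equation of a nodal solution $\phi$ with $\pm\phi^\pm$.
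\vskip2pt
\noindent
Now assume ${\bf H}_2$. By \eqref{pm}, ${\bf H}_1$ (ii) holds with $\varphi_\pm=\phi^\pm$, so Theorem \ref{ext} provides $u_\pm$. Set
\[\tilde f(x,t)=f\big(x,\max\{u_-(x),\min\{t,u_+(x)\}\}\big),\qquad\tilde F(x,t)=\int_0^t\tilde f(x,\tau)\,d\tau.\]
Then $\tilde f$ satisfies ${\bf H}_0$, and it has the same slopes $a_\pm$ as $f$ because $u_-<0<u_+$ a.e. Let $\Phi$, $\Phi_+$ be the energies of $\tilde f(x,t)$, $\tilde f(x,t^+)$. Both are coercive and satisfy the Palais--Smale condition. By comparison, the critical points of $\Phi$ are solutions of \eqref{p} between $u_-$ and $u_+$. Those other than $0,u_\pm$ are nodal, by extremality. Similarly, the only critical points of $\Phi_+$ are $0$ and $u_+$.
\vskip2pt
\noindent
{\em Step 1: $u_+$ and $u_-$ are joined by a path in $\{\Phi<0\}$.} The inequalities \eqref{N} survive truncation at a high level, so we may take $\phi$ bounded. By Fatou's lemma there is $\eps>0$ such that
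\[p\int_\Omega\tilde F(x,\pm t\phi^\pm)\,dx>t^p\langle A\phi,\pm\phi^\pm\rangle\quad\text{for all }t\in(0,\eps].\]
For $t_1,t_2,\xi,\eta\ge0$, Jensen's inequality gives $(t_1\xi+t_2\eta)^p\le(\xi+\eta)^{p-1}(t_1^p\xi+t_2^p\eta)$. Choosing $\xi=|\phi^+_x-\phi^+_y|$, $\eta=|\phi^-_x-\phi^-_y|$ and integrating, we get (compare \cite{BP})
\[\|t_1\phi^+-t_2\phi^-\|^p\le t_1^p\langle A\phi,\phi^+\rangle+t_2^p\langle A\phi,-\phi^-\rangle.\]
Hence $\Phi<0$ on the segment from $\eps\phi^+$ to $-\eps\phi^-$.
\vskip2pt
\noindent
Consider the component of the open set $\{\Phi_+<0\}$ containing $\eps\phi^+$. On its boundary $\Phi_+=0$. By Ekeland's principle and the Palais--Smale condition it contains a critical point, necessarily $u_+$. So a path $\gamma$ joins $\eps\phi^+$ to $u_+$ in $\{\Phi_+<0\}$. The path $\gamma^+$ has the same endpoints, and $\Phi(\gamma^+)\le\Phi_+(\gamma)<0$. The negative side is treated in the same way.
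\vskip2pt
\noindent
{\em Step 2: $u_\pm$ are strict local minimizers of $\Phi$.} Since $\inf\Phi_+<0$, the only global minimizer of $\Phi_+$ is $u_+$. Thus $\Phi(v)>\Phi(u_+)$ for all $v\in X_+\setminus\{u_+\}$. For $\xi,\eta\ge0$, the number $(\xi+\eta)^p$ dominates both $\xi^p+\eta^p$ and $\xi^p+p\xi^{p-1}\eta$, hence their mean. Given $u\in X$, take $\xi=|u^+_x-u^+_y|$ and $\eta=|u^-_x-u^-_y|$. Then $\xi+\eta=|u_x-u_y|$ and $\xi^{p-1}\eta\ge(u^+_x)^{p-1}u^-_y$. As $\Omega$ is bounded, we obtain
\[\|u\|^p\ge\|u^+\|^p+\frac12\|u^-\|^p+c\,\|u^-\|_1\int_\Omega(u^+)^{p-1}\,dx.\]
For $u$ near $u_+$ the last integral is bounded away from $0$. By ${\bf H}_0$ (i), (iii), for each $\delta>0$ we have $|\tilde F(x,t)|\le\delta|t|+C_\delta|t|^q$. So, with $c$ independent of $\delta$,
\[\Phi(u)\ge\Phi(u^+)+\frac{1}{2p}\|u^-\|^p+(c-\delta)\|u^-\|_1-C_\delta\|u^-\|_q^q.\]
Fix $\delta=c$, and note that $\|u^-\|_q^q\le C\|u-u_+\|^{q-p}\|u^-\|^p$. For $u$ close enough to $u_+$ we conclude that $\Phi(u)\ge\Phi(u^+)+\|u^-\|^p/(4p)$, which exceeds $\Phi(u_+)$ unless $u=u_+$. The same argument applies to $u_-$.
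\vskip2pt
\noindent
{\em Step 3: conclusion.} By Step 2 and the mountain pass theorem (see \cite{MMP}), the minimax level over paths from $u_+$ to $u_-$ is a critical value of $\Phi$, larger than both $\Phi(u_\pm)$. By Step 1 it is negative. Any critical point $\tilde u$ at this level differs from $0,u_\pm$, so it is the required solution.
\end{proof}

\begin{remark}\label{examples}
Condition \eqref{N} holds if $a_\pm>\lambda_2$ a.e.: take for $\phi$ a second eigenfunction, which is nodal by \cite{BP}. More generally, it holds if $a_\pm>m_\pm$ a.e., where $m_\pm\in L^\infty(\Omega)$ and the Fu\v{c}\'ik equation $A\phi=m_+(\phi^+)^{p-1}-m_-(\phi^-)^{p-1}$ has a nodal solution. It also holds if each of $a_\pm$ is infinite on a set of positive measure.
\vskip2pt
\noindent
In view of Remark \ref{suff}, the hypotheses of \cite[Theorem 5.1]{FI} imply ${\bf H}_2$. In the setting of that paper, the boundary behavior of $u_\pm$ and $\tilde u$ stated there follows from \cite[Lemmas 2.4, 2.5, 2.7]{FI}.
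\end{remark}

\section{Concentrated weights and nonresonance}\label{sec5}

\noindent
From now on $N>ps$ and, after a translation, $0\in\Omega$. A pair $(m_+,m_-)$ of bounded functions is called {\em nonresonant} if
\[Au=m_+(u^+)^{p-1}-m_-(u^-)^{p-1}\]
has no bounded solution $u\in X\setminus\{0\}$. In this section we construct a nondecreasing path of nonresonant pairs which ends above any prescribed constant.
\vskip2pt
\noindent
Fix a continuous function $\omega\ge0$ with support $\overline B_1$. By Sobolev's inequality we can normalize it so that
\beq\label{norm}
\sup_{\varphi\in C_c^\infty(\R^N)\setminus\{0\}}\frac{1}{\|\varphi\|^p}\int_{\R^N}\omega|\varphi|^p\,dx=1.
\eeq
The weights $\omega_{z,\eps}(x)=\eps^{-ps}\omega((x-z)/\eps)$ satisfy \eqref{norm} as well.

\begin{lemma}\label{wells}
Let $\kappa>1$, let $Z_+,Z_-\subset\Omega$ be disjoint finite sets (possibly empty), and let $\eps_n,\eta_n\to0^+$. Set $P_n=\kappa\sum_{z\in Z_+}\omega_{z,\eps_n}$ and $Q_n=\kappa\sum_{z\in Z_-}\omega_{z,\eta_n}$. Assume that $u_n\in X$ satisfy
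\[Au_n=g_n+P_n(u_n^+)^{p-1}-Q_n(u_n^-)^{p-1},\qquad\|u_n\|_\infty=1,\qquad|g_n|\le C|u_n|^{p-1}.\]
Then, along a subsequence, $g_n\to g$ weakly$^*$ in $L^\infty(\Omega)$, and $u_n\to u=A^{-1}g$ in $X$ and locally uniformly in $\Omega\setminus(Z_+\cup Z_-)$. The function $u$ is continuous in $\Omega$, and
\[u\ne0,\qquad u\le0\ \text{on }Z_+,\qquad u\ge0\ \text{on }Z_-.\]
\end{lemma}
\begin{proof}
The norm of $\omega_{z,\eps}$ in $L^{(p_s^*)'}$ is $C\eps^{(N-ps)/p'}$, so the terms containing $P_n,Q_n$ tend to $0$ in $X^*$. Together with Lemma \ref{reg}, this gives convergence and continuity.
\vskip2pt
\noindent
Let $z\in Z_+$ be such that $u(z)\ge0$. The functions $v_n=A^{-1}(g_n-Q_n(u_n^-)^{p-1})$ satisfy $v_n\le u_n$ and converge to $u$ in $X$. By Lemma \ref{reg} (ii) they converge uniformly near $z$. By Lemma \ref{cpt} (ii), along a subsequence $U_n(y)=u_n(z+\eps_ny)$ converges locally uniformly to a function $U$, and
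\[U\ge u(z)\ge0,\qquad AU=\kappa\omega U^{p-1}\ \text{in }\R^N.\]
If $U\not\equiv0$, then $U>0$ everywhere by Lemma \ref{reg} (iii). Testing with $|\varphi|^p/U^{p-1}$ and using \eqref{pic}, we get $\kappa\int\omega|\varphi|^p\,dx\le\|\varphi\|^p$ for all $\varphi\in C_c^\infty(\R^N)$, against \eqref{norm}. So $U\equiv0$. It follows that $u(z)=0$, and that $u_n\to0$ uniformly on the support of $\omega_{z,\eps_n}$. The symmetric statement holds at points $z\in Z_-$ with $u(z)\le0$. This proves the sign conditions.
\vskip2pt
\noindent
Suppose $u=0$. By the above, the supremum $\tau_n$ of $|u_n|$ on the support of $P_n+Q_n$ tends to $0$. By comparison, $|u_n|\le\tau_n+A^{-1}|g_n|$. Since $\|g_n\|_r\to0$ for all finite $r$, Lemma \ref{reg} (i) gives $\|u_n\|_\infty\to0$, a contradiction.
\end{proof}

\noindent
Next we fix a nonzero function $0\le b\in C_c(\Omega\setminus\{0\})$, with support $G$, and set $\psi=A^{-1}b$. By Lemma \ref{reg}, $\psi$ is bounded, continuous, and positive in $\Omega$. Multiplying $b$ by a constant, we assume that $\psi\ge2$ in $G$.

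\begin{lemma}\label{sat}
Let $v\in X\setminus\{0\}$, $Av\in L^\infty(\Omega)$, and $Av\ge b\min\{v^+,\tau\}^{p-1}$ with $\tau\in(0,\infty]$. Then $\tau<\infty$ and $v\ge2\tau$ in $G$.
\end{lemma}
\begin{proof}
We have $v\ge0$, and $m=\min_Gv>0$ by Lemma \ref{reg}. By comparison $v\ge\min\{m,\tau\}\psi$. Hence $m\ge2\min\{m,\tau\}$, which forces $m\ge2\tau$.
\end{proof}

\begin{lemma}\label{path}
Let $\kappa>1$, $\lambda>0$. There exists $0\le\beta\in C_c(\Omega)$ such that, setting
\[\alpha_\tau=\lambda(\tau-1)^+,\qquad\beta_\tau=\min\{\tau,1\}\beta+\lambda(\tau-1)^+,\]
for all small enough $\eps>0$ every pair $(\kappa\omega_{0,\eps}+\alpha_\tau,\,b+\beta_\tau)$, $\tau\in[0,2]$, is nonresonant.
\end{lemma}
\begin{proof}
We claim that there is a finite set $Z\subset\Omega\setminus\{0\}$ such that no bounded $u\in X\setminus\{0\}$ and no $\theta\in[0,\lambda]$ satisfy
\beq\label{over}
Au=\theta J(u)-b(u^-)^{p-1},\qquad u(0)\le0,\qquad u\ge0\ \text{on }Z.
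\eeq
Otherwise, take increasing finite sets with dense union, and corresponding solutions normalized in $L^\infty(\Omega)$. By Lemma \ref{cpt} (i) we obtain a continuous limit $u\ne0$ with $u\ge0$, $Au\ge0$, and $u(0)\le0$. This contradicts Lemma \ref{reg} (iii).
\vskip2pt
\noindent
Consequently, there is $\eta_0>0$ such that the pairs
\[\Big(\kappa\omega_{0,\eps}+\theta,\ b+\kappa\sum_{z\in Z}\omega_{z,\eta}+\theta\Big),\qquad\theta\in[0,\lambda],\quad\eps,\eta\in(0,\eta_0],\]
are nonresonant. Indeed, if not, Lemma \ref{wells} with $Z_+=\{0\}$, $Z_-=Z$ would produce a nontrivial solution of \eqref{over}. We take $\eta_0<{\rm dist}(Z,\Omega^c)$ and fix $\beta=\kappa\sum_{z\in Z}\omega_{z,\eta_0}$. This settles the range $\tau\in[1,2]$.
\vskip2pt
\noindent
Suppose the assertion fails for some $\eps_n\to0$ and $\tau_n\in[0,1]$. Lemma \ref{wells}, now with $Z_+=\{0\}$ and $Z_-=\emptyset$, gives a bounded $u\ne0$ with $Au=-(b+\tau\beta)(u^-)^{p-1}$ for some $\tau\in[0,1]$. Then $v=-u$ satisfies $Av\ge b(v^+)^{p-1}$, which Lemma \ref{sat} excludes.
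\end{proof}

\section{Problems with exactly one nodal solution}\label{sec6}

\noindent
In this section we show that no finite lower bound on the slopes yields a fourth nontrivial solution.

\begin{theorem}\label{three}
Let $p>1$, $N>ps$, let $\Omega\subset\R^N$ be any nonempty bounded open set, and let $\lambda>\lambda_2$. There exists a reaction $f$ of Brezis--Oswald type, satisfying ${\bf H}_2$, \eqref{coer}, and
\[|f(x,t)|\le C|t|^{p-1},\qquad a_\pm\ge\lambda\ \text{a.e.\ in }\Omega,\]
such that \eqref{p} has exactly three nontrivial solutions: one positive, one negative, and one nodal.
\vskip2pt
\noindent
If $p\ge2$, then in addition $f$ is bounded and continuous in $\overline\Omega\times\R$, and $f(x,t)/J(t)\to a_\pm(x)$ uniformly as $t\to0^\pm$. In particular, \eqref{old} holds.
\end{theorem}

\noindent
Away from $t=0$ and $t=+\infty$, the reaction is modeled on the equation
\beq\label{model}
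Au=\alpha(u^+)^{p-1}-b\min\{u^-,1\}^{p-1},\qquad\alpha=\kappa\omega_{0,\eps},\quad\kappa\in(1,2].
\eeq
We first show that, for $\kappa$ close to $1$, its nodal solutions have a high positive peak at the origin.

\begin{lemma}\label{shape}
There exist $R,\Lambda>1$ with the following property. For every $L>0$ there is $\kappa\in(1,2]$ such that, for all small enough $\eps>0$, every bounded nodal solution of \eqref{model} satisfies
\beq\label{U}
\max_Gu<-1,\quad\min_Bu>L,\quad\max_Bu<\Lambda\min_Bu,\quad\Big|\Big\{y\in B:\,3u(y)<\min_Du\Big\}\Big|>\frac{|B|}{2},
\eeq
where $D=\overline B_\eps$ and $B=\overline B_{R\eps}$.
\end{lemma}
\begin{proof}
Let $u$ be a bounded nodal solution and $m=\sup u>0$. By comparison $u\ge-\psi$. Since $Au\le0$ outside $D$, comparison also gives $m=\max_Du$.
\vskip2pt
\noindent
{\em Step 1: for fixed $\kappa$, as $\eps\to0$ these solutions converge to $-\psi$ in $X$ and locally uniformly in $\Omega\setminus\{0\}$.} Take $\eps_n\to0$ and solutions $u_n$ with $1/\|u_n\|_\infty\to\tau\in[0,\infty]$. By Lemma \ref{wells}, a subsequence of $-u_n/\|u_n\|_\infty$ converges to some $v\ne0$ with $Av=b\min\{v^+,\tau\}^{p-1}$. So $\tau>0$. By Lemma \ref{sat}, $\tau<\infty$ and $v=\tau\psi$, whence $u_n\to-\psi$. In particular, the first inequality of \eqref{U} holds for small $\eps$.
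\vskip2pt
\noindent
{\em Step 2: for every $K>0$ there is $\kappa\in(1,2]$ such that $m>K$ for all small $\eps$.} Fix $r>0$ with $\overline B_{2r}\subset\Omega\setminus G$, and set $3c_1=\min_{\overline B_{2r}}\psi$. Suppose $m\le K$. By Step 1, $u\le-2c_1$ in $B_{2r}\setminus B_{r/2}$ for small $\eps$. For $t\in(0,c_1)$ the function $\zeta=(u+t)^+\chi_{B_r}$ is then a nonzero element of $X$, supported in $\overline B_{r/2}$. On $B_r\times B_r$ we have $J(u_x-u_y)(\zeta_x-\zeta_y)\ge|\zeta_x-\zeta_y|^p$. Therefore
\[\langle Au,\zeta\rangle-\|\zeta\|^p\ge2\int_{B_{r/2}}\zeta_x\int_{B_r^c}\frac{J(\zeta_x-t-u_y)-J(\zeta_x)}{|x-y|^{N+ps}}\,dy\,dx.\]
For $y\in B_{2r}\setminus B_r$ the numerator is at least $\min_{0\le\xi\le K+c_1}(J(\xi+c_1)-J(\xi))>0$. Elsewhere it is at least $-C(t+u_y^+)^\nu$, with $\nu=\min\{1,p-1\}$. So the inner integral is bounded below by
\[c-Ct^\nu-C\int_\Omega(u^+)^\nu\,dy,\]
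with $c,C$ independent of $t,\kappa,\eps$. Fix $t$ with $Ct^\nu<c/2$, and then $\kappa\in(1,2]$ with $\kappa(K/(K+t))^{p-1}<1$. By Step 1, the inner integral is positive for small $\eps$. Using \eqref{model} and \eqref{norm} we reach the contradiction
\[\|\zeta\|^p\le\int_\Omega\alpha(u^+)^{p-1}\zeta\,dx\le\kappa\Big(\frac{K}{K+t}\Big)^{p-1}\int_\Omega\omega_{0,\eps}\zeta^p\,dx<\|\zeta\|^p.\]
{\em Step 3: for every $R\ge1$ there is $\gamma_R\in(0,1)$ such that $u>\gamma_Rm$ in $\overline B_{R\eps}$, whenever $\kappa\in(1,2]$, $\eps<\gamma_R$, and $m>1/\gamma_R$.} Otherwise we find solutions $u_n$ with $\eps_n\to0$, $m_n\to\infty$, such that $U_n(y)=u_n(\eps_ny)/m_n$ satisfies $\min_{\overline B_R}U_n\le1/n$. By Lemma \ref{cpt} (ii) and $u_n\ge-\psi$, a subsequence converges locally uniformly to some $U\ge0$, with $AU\ge0$, $\max_{\overline B_1}U=1$, and $\min_{\overline B_R}U=0$. This contradicts Lemma \ref{reg} (iii).
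\vskip2pt
\noindent
{\em Step 4: conclusion.} By \eqref{pm} we have $\|u^+\|^p\le C\eps^{N-ps}m^p$. Sobolev's inequality then gives $|\{u\ge\gamma_1m/3\}|\le C_1\eps^N$, with $C_1$ independent of $\kappa,\eps,u$. Fix $R>1$ with $|B_R|>2C_1$, and set $\Lambda=1/\gamma_R$. Given $L$, apply Step 2 with $K=\max\{1/\gamma_1,(1+L)/\gamma_R\}$. The last three inequalities of \eqref{U} now follow from Step 3.
\end{proof}

\noindent
We keep $R,\Lambda$ fixed. Given $L,\eps,M>0$, let $\mathcal U$ be the set of all $u\in X\cap C(\Omega)$ satisfying \eqref{U} and $\max_Du<M$. These conditions are open with respect to locally uniform convergence in $\Omega$. The next lemma gives uniqueness in $\mathcal U$, in a form that allows perturbations. We set $r_p=N/s$ if $p=2$, and $r_p=\infty$ otherwise.

\begin{lemma}\label{uniq}
There exists $L>0$ with the following property. For all $\kappa\in(1,2]$, $M>0$, and $\eps>0$ with $B\subset\Omega\setminus G$, there is $\delta\in(0,1)$ such that $u=v$ whenever $u,v\in\mathcal U$ and
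\[Au=\alpha(u^+)^{p-1}-b+g_1,\qquad Av=\alpha(v^+)^{p-1}-b+g_2,\]
\[|g_1|,|g_2|\le\delta,\qquad|g_1-g_2|\le\ell\,|u-v|\ \text{ for some function $\ell\ge0$ with }\|\ell\|_{r_p}\le\delta.\]
\end{lemma}
\begin{proof}
Let $\sigma\ge2\|A^{-1}(b+1)\|_\infty$ and $L\ge\sigma$ be constants to be chosen. In this proof $c,C$ do not depend on $\sigma,L,\kappa,\eps,M$, while $c_*,C_*$ may. None of them depends on $\delta,u,v$.
\vskip2pt
\noindent
{\em Step 1: $u$ and $v$ are ordered.} Set $U=u+\sigma$, $V=v+\sigma$. By comparison and Lemma \ref{reg} (i), $\sigma/2\le U,V\le C_*$. With $\rho,S,\mathcal P$ as in Lemma \ref{rem}, testing gives
\beq\label{I}
I:=\iint_{\R^N\times\R^N}\mathcal P\,d\mu=\int_\Omega\Big(\frac{Au}{U^{p-1}}-\frac{Av}{V^{p-1}}\Big)\rho\,dx.
\eeq
We derive three lower bounds for $I$ from Lemma \ref{rem}. Let $m=\min_Du$, $E=\{y\in B:3u(y)<m\}$, and let $\overline S$ be the mean of $S$ over $D$. On $D\times E$ the ratios $\xi,\eta$ lie in $[1/\Lambda,\Lambda]$, and $1-\xi\ge1/3$. Also, $|E|>|B|/2$ and $\int_D(S-S_y)^2\,dx\ge\int_D(S-\overline S)^2\,dx$ for all $y$. Hence
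\beq\label{I1}
I\ge c\,m^p\eps^{-ps}\int_D(S-\overline S)^2\,dx.
\eeq
On $G\times\Omega^c$ we have $\xi,\eta\in[1,2]$, $\xi-1\ge1/\sigma$, and $S_y=0$. Hence
\beq\label{I2}
I\ge c\,\sigma^{\min\{p,2\}}\int_GS^2\,dx.
\eeq
Finally, $\mathcal P\ge c_*|u_x-u_y|^{(p-2)^+}(S_x-S_y)^2$ for all $x,y$. We integrate this over $y\in\Omega^c$ if $|u_x|\ge1/2$, and over $y\in G$ if $|u_x|<1/2$. Using $S_x^2\le2(S_x-S_y)^2+2S_y^2$ and \eqref{I2}, we get
\beq\label{I3}
I\ge c_*\|S\|_2^2.
\eeq
If $p=2$, the same pointwise bound gives $I\ge c_*\|S\|^2\ge c_*\|S\|_{2_s^*}^2$.
\vskip2pt
\noindent
Now we estimate the right-hand side of \eqref{I}, where only the set $\{u>v\}$ matters. In $D$ we have $u/U,v/V\in[1/2,1]$, $u/U-v/V=\sigma S/V\le\sigma S/L$, and $\rho\le Cm^pS$. In $G$ we have $U,V\in[\sigma/2,\sigma]$, so $(V^{1-p}-U^{1-p})\rho\le C\sigma S^2$. Since $u-v=US$, we obtain
\[I\le C\frac{\sigma}{L}\,m^p\eps^{-ps}\int_DS^2\,dx+C\sigma\int_GS^2\,dx+C_*\int_\Omega(\ell+\delta)S^2\,dx.\]
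As $p>1$, by \eqref{I2} we can fix $\sigma$ so large that the second term is at most $I/4$. The third term is at most $C_*\delta I$, by \eqref{I3} and, if $p=2$, by H\"older's inequality and the bound following \eqref{I3}. So for small $\delta$
\beq\label{I4}
I\le2C\frac{\sigma}{L}\,m^p\eps^{-ps}\int_DS^2\,dx.
\eeq
We fix $L$, independently of $\kappa,\eps,M$, so large that \eqref{I1} and \eqref{I4} imply $\int_D(S-\overline S)^2\,dx\le\frac13\int_DS^2\,dx$. Together with \eqref{I3} and \eqref{I4}, this yields
\beq\label{rev}
\frac23|D|\int_DS^2\,dx\le\Big(\int_DS\,dx\Big)^2,\qquad\|S\|_2\le C_*\int_DS\,dx.
\eeq
If $(u-v)^+\ne0$, then \eqref{rev} and the Cauchy--Schwarz inequality show that $u>v$ on at least two thirds of $D$. The same holds with $u$ and $v$ exchanged. So we may assume $z=u-v\ge0$, and \eqref{rev} gives
\beq\label{z}
\|z\|_2\le C_*\int_Dz\,dx.
\eeq
{\em Step 2: $z=0$.} Set $\zeta=v^p/u^{p-1}$ in $\{v>0\}$ and $\zeta=0$ elsewhere. This is a Lipschitz function of $(u,v)$ on $\{u\ge v\}$, so $\zeta\in X$, and $0\le v^+-\zeta\le(p-1)z$. Test the equation of $v$ with $v^+$ and that of $u$ with $\zeta$. The terms with $\alpha$ cancel, and those with $b$ vanish. As $r_p\ge2$, we get
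\beq\label{up}
\langle Av,v^+\rangle-\langle Au,\zeta\rangle=\int_\Omega(g_2v^+-g_1\zeta)\,dx\le C_*\int_\Omega(\ell+\delta)z\,dx\le C_*\delta\|z\|_2.
\eeq
Consider the integrand of the double integral on the left. It vanishes if $v_x,v_y\le0$, and it is nonnegative if $v_x,v_y>0$, by \eqref{pic}. If $v_x>0\ge v_y$ it equals
\[v_x^p\Big[J\Big(1-\frac{v_y}{v_x}\Big)-J\Big(1-\frac{u_y}{u_x}\Big)\Big],\qquad\text{where}\quad\frac{u_y}{u_x}-\frac{v_y}{v_x}\ge\frac{|v_y|\,z_x}{u_xv_x}.\]
Thus it is nonnegative everywhere. On $D\times G$ it is at least $c_*z_x$, since there $|v_y|>1$ and both arguments of $J$ lie in $[1,C_*]$. By \eqref{z} and \eqref{up} we conclude that $\|z\|_2\le C_*\delta\|z\|_2$. So $z=0$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We fix, in this order, $L$ from Lemma \ref{uniq}, $\kappa$ from Lemma \ref{shape}, and $\beta$ from Lemma \ref{path}. Then we fix $\eps$ so small that Lemmas \ref{path} and \ref{shape} apply and $B\subset\Omega\setminus G$.
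\vskip2pt
\noindent
{\em Step 1: truncation at infinity.} For $M\ge1$ set
\[f_0(x,t)=\alpha(x)\min\{t^+,M\}^{p-1}-b(x)\min\{t^-,1\}^{p-1}.\]
If $M$ is large, all nodal solutions for $f_0$ satisfy $\sup u<M$. Otherwise there are $M_j\to\infty$ and corresponding nodal solutions $u_j$ with $\|u_j\|_\infty\to\infty$. By Lemma \ref{cpt} (i), a subsequence of $u_j/\|u_j\|_\infty$ converges to some $v\ne0$ with $Av\ge0$, so $v>0$ in $\Omega$. For large $j$ we then have $u_j>0$ in $G$, hence $Au_j\ge0$ and $u_j\ge0$, a contradiction.
\vskip2pt
\noindent
We fix such an $M$, and the corresponding $\delta$ from Lemma \ref{uniq}. The nodal solutions for $f_0$ solve \eqref{model}, so they lie in $\mathcal U$. There is $\delta_1\in(0,1)$ such that, for all $\vartheta\in L^\infty(\Omega)$ with $\|\vartheta-1\|_\infty\le\delta_1$:
\begin{itemize}[leftmargin=1cm]
\item[(a)] the pairs $(\vartheta\alpha+\alpha_\tau,\vartheta b+\beta_\tau)$, $\tau\in[0,2]$, are nonresonant;
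\item[(b)] all nodal solutions for $\vartheta f_0$ lie in $\mathcal U$;
\item[(c)] for $u,v\in\mathcal U$, the functions $g_1=(\vartheta-1)f_0(\cdot,u)$, $g_2=(\vartheta-1)f_0(\cdot,v)$ satisfy the bounds of Lemma \ref{uniq} with $\delta/2$ in place of $\delta$.
\end{itemize}
Indeed, (a) follows by contradiction from Lemmas \ref{path} and \ref{cpt} (i). By (a) with $\tau=0$, nontrivial solutions for $\vartheta f_0$ have $\|u\|_\infty\ge1$. So, as $\vartheta\to1$, nodal solutions converge along subsequences to nodal solutions for $f_0$, by Lemma \ref{cpt} (i). This gives (b). Finally, (c) holds because $f_0(\cdot,u)=\alpha(u^+)^{p-1}-b$ for $u\in\mathcal U$, with $L<u<M$ in $D$. By Lemma \ref{uniq}, there is at most one nodal solution for $\vartheta f_0$.
\vskip2pt
\noindent
{\em Step 2: raising the slopes.} For $n\ge3$ and $t>0$ set
\[\tau_n(t)=\min\Big\{2,\Big(\frac{\log(1/t)}{\log n}-1\Big)^+\Big\}.\]
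This nonincreasing function equals $2$ for $t\le n^{-3}$ and $0$ for $t\ge1/n$, and
\beq\label{slow}
|\tau_n(t)-\tau_n(t')|\le\frac{|\log(t/t')|}{\log n}.
\eeq
Let $\vartheta$ be as in Step 1, and let $d,k$ be measurable functions with $0<d\le1$ and $0\le k\le1$ a.e. For $t\ne0$ define
\[h_n(x,t)=\alpha_\tau(t^+)^{p-1}-\beta_\tau(x)(t^-)^{p-1}\quad\text{with }\tau=\tau_n\big(|t|/d(x)\big),\]
set $h_n(x,0)=0$, and
\[f_n(x,t)=\vartheta(x)f_0(x,t)+h_n(x,t)+\frac{d(x)}{n}J(t)\big(e^{-|t|}-k(x)\big).\]
Since $\alpha_\tau,\beta_\tau$ are nondecreasing in $\tau$, $f_n$ is of Brezis--Oswald type. Its slopes at zero are at least $\lambda$. Uniformly in $n$ we have $|f_n(x,t)|\le C|t|^{p-1}$ and $f_n(x,t)\,{\rm sgn}\,t\le C$. So \eqref{coer} holds, and by comparison all solutions for $f_n$ are bounded uniformly in $n$. By Remarks \ref{suff} and \ref{examples}, $f_n$ satisfies ${\bf H}_2$. Theorem \ref{nod} provides a positive, a negative, and a nodal solution, and the first two are unique by Lemma \ref{ds}. Note also that $f_n\to\vartheta f_0$ uniformly for $t$ bounded, because $h_n=0$ for $|t|\ge d/n$.
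\vskip2pt
\noindent
We claim that any sequence of nodal solutions $u_n$ for $f_n$ has a subsequence converging locally uniformly to a nodal solution for $\vartheta f_0$. By Lemma \ref{cpt} (i), we need only exclude that $m_n=\|u_n\|_\infty\to0$ along a subsequence. In that case, the same lemma lets us assume $v_n=u_n/m_n\to v\ne0$ and $\tau_n(m_n)\to\tau\in[0,2]$. By \eqref{slow}, a.e.\ in $\{v\ne0\}$ we have
\[\big|\tau_n(|u_n|/d)-\tau_n(m_n)\big|\le\frac{|\log(|v_n|/d)|}{\log n}\to0.\]
Dominated convergence then gives $Av=(\vartheta\alpha+\alpha_\tau)(v^+)^{p-1}-(\vartheta b+\beta_\tau)(v^-)^{p-1}$, against (a). This proves the claim.
\vskip2pt
\noindent
{\em Step 3: choice of $\vartheta$.} Step 2, applied with $\vartheta=d=1$ and $k=0$, shows that there is a nodal solution $w_0\in\mathcal U$ for $f_0$. For $\theta>0$ set $w_\theta=A^{-1}(Aw_0+\theta b)$. By comparison and Lemma \ref{scp}, $w_\theta<w_{\theta'}$ a.e.\ in $\Omega$ whenever $\theta<\theta'$. The zero sets of these functions in $\Omega$ are thus pairwise disjoint up to null sets, so all but countably many of them are null.
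\vskip2pt
\noindent
As $\theta\to0$, $w_\theta\to w_0$ locally uniformly. Hence we can choose $\theta$ so that $w=w_\theta$ lies in $\mathcal U$, $w\ne0$ a.e.\ in $\Omega$, and the function
\[\vartheta=(w_0/w)^{p-1}\ \text{in }D,\qquad\vartheta=1-\theta\ \text{in }\Omega\setminus D\]
satisfies $\|\vartheta-1\|_\infty\le\delta_1$. Then $Aw=\vartheta f_0(\cdot,w)$, so $w$ is the unique nodal solution for $\vartheta f_0$. The functions $\vartheta\alpha$ and $\vartheta b$ are continuous.
\vskip2pt
\noindent
{\em Step 4: conclusion for $p\ge2$.} Take $d=1$, $k=0$. Then $f_n$ is bounded and continuous, and its slopes at zero are attained uniformly. Suppose that for infinitely many $n$ there are nodal solutions $u_n\ne v_n$ for $f_n$. By Steps 2 and 3, both sequences converge to $w$ locally uniformly, so they eventually lie in $\mathcal U$. By \eqref{slow}, $|\partial_th_n|\le C|t|^{p-2}$ for $|t|<1/n$. Therefore $\varrho_n=f_n-\vartheta f_0$ satisfies
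\[|\varrho_n(\cdot,u_n)-\varrho_n(\cdot,v_n)|\le\ell_n|u_n-v_n|,\qquad\ell_n=Cn^{2-p}\chi_{E_n}+\frac Cn,\]
where $E_n=\{x\in\Omega:\min\{|u_n|,|v_n|\}\le1/n\}$. If $p>2$, then $\|\ell_n\|_\infty\to0$. If $p=2$, then $\|\ell_n\|_{r_p}\to0$, because $w\ne0$ a.e.\ forces $|E_n|\to0$. In view of (c), Lemma \ref{uniq} gives $u_n=v_n$ for large $n$, a contradiction. So $f=f_n$ has all the required properties for large $n$.
\vskip2pt
\noindent
{\em Step 5: conclusion for $1<p<2$.} Take $d=\min\{1,|w|\}^{1/(p-1)}\le|w|$ and $k=e^{-|w|}$. Then $\varrho_n(\cdot,w)=0$, so $w$ is a nodal solution for every $f_n$. Where $h_n(x,t)\ne0$ we have $|t|\le d/n\le|w|/2$, and hence
\[|h_n(x,t)|\le Cn^{1-p}d^{p-1}\le Cn^{1-p}|t-w(x)|.\]
For bounded $t$, the last term of $f_n$ is at most $Cn^{-1}|t-w(x)|$ in absolute value. Thus any nodal solution $u_n$ for $f_n$ satisfies $|\varrho_n(\cdot,u_n)|\le Cn^{1-p}|u_n-w|$. By Step 2, for large $n$ all such $u_n$ lie in $\mathcal U$. By (c) and Lemma \ref{uniq}, $u_n=w$ for large $n$, and again we take $f=f_n$.
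\end{proof}

\begin{remark}
Theorem \ref{three} covers all the exponents and domains considered in \cite{FI}. For $1<p<2$ our reaction attains its slopes pointwise a.e., which is all that Theorem \ref{nod} requires. We do not know whether the convergence can be made uniform in that range. The assumption $N>ps$ is what makes the concentrated weights small in $X^*$, and we leave open the optimal number of nodal solutions when $N\le ps$.
\end{remark}

\end{document}
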